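\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cl}[2]{$#1\;(#2)$}

\begin{document}

\begin{center}
{\Large \bf A short proof that there are long strings}
\vskip 5pt
{\Large \bf of widely digitally delicate primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\centerline{\bf Abstract}
\vskip 5pt\noindent
Filaseta and Juillerat proved that there are arbitrarily long strings of
consecutive primes, each of which turns composite when any one of its decimal
digits or leading zeros is altered. We give a proof that can be checked by
hand. Their $2596$ auxiliary primes are replaced by $76$, all printed here,
and a greedy argument.

\section{Introduction}

In 1978, M.~S.~Klamkin \cite{klamkin} asked for a prime that turns composite
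under every change of a single decimal digit. Such primes are now called
\textit{digitally delicate}, and the least of them is $294001$.
P.~Erd\H{o}s \cite{Erd79} showed in 1979 that there are infinitely many.
In 2011, T.~Tao \cite{tao} showed that they make up a positive proportion of
the primes, a result later extended by J.~Hopper and P.~Pollack \cite{HP}.
These proofs remove most digit changes by congruences and the rest by a sieve.

M.~Filaseta and J.~Southwick \cite{FS} counted the infinitely many leading
zeros among the digits that may be changed. They called the resulting primes
\textit{widely digitally delicate} and proved that these too make up a
positive proportion of the primes. J.~Grantham \cite{grantham} later found an
example. In 2021, Filaseta and J.~Juillerat \cite{FJ} obtained the result that
we reprove here.

\begin{theorem}\label{main}
Let $k$ be any positive integer. Then some $k$ consecutive primes are all
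widely digitally delicate.
\end{theorem}

A digit change adds $d\cdot 10^{j}$ to a number, where $1\le |d|\le 9$ and
$j\ge 0$. The proof in \cite{FJ} constructs a covering system of the exponents
$j$ for each of the eighteen values of $d$, and then applies D.~Shiu's theorem
\cite{shiu} on strings of congruent primes. The systems contain $2658$
congruences, with moduli up to $75240$, and were verified in about three hours
of computer time. They require $2596$ primes, hundreds of which are known only
as divisors of unfactored numbers having up to $17234$ digits. The later
strengthening by Filaseta, Juillerat and T.~Luckner \cite{FJL} rests on the
same systems.

Our proof has two parts. In Section~2 we treat all positive $d$ with $76$
primes and moduli at most $100$. The saving comes from letting the prime $3$
handle $d=1,4,7$, rather than $d=2,5,8$ as in \cite{FJ}, and then making nine
small primes serve several of the remaining digits at once. In Section~3 we
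show that the negative $d$, which account for $2229$ of the congruences in
\cite{FJ}, need no covering system. A number near $N$ has only $O(\log N)$
digits that can be lowered, and greedily chosen residues modulo the primes up
to $\varepsilon\log N$ dispose of all these changes. The modulus then grows
with $N$, so in place of Shiu's theorem we quote the uniform Maynard--Tao
theorem of W.~D.~Banks, T.~Freiberg and J.~Maynard \cite{BFM}. This is a
stronger tool than Shiu's, but it is likewise a general theorem on primes that
makes no reference to digits. We obtain Theorem~\ref{main} in full. We do not
obtain the intermediate result of \cite{FJ} that some fixed reduced residue
class contains only widely digitally delicate primes.

Several ideas are borrowed. The use of covering systems goes back to
Erd\H{o}s \cite{Erd50}, and sharing a prime among digits already occurs in
\cite{FJ}. Treating the two signs of $d$ differently is the plan of \cite{FS}.
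The use of primes modulo which $10$ has small order to remove most exponents
comes from \cite{Erd79,tao}, and our bound for the number of such primes is
familiar from N.~P.~Romanoff's work \cite{romanoff}. Sieving greedily and then
removing the survivors one at a time is the method of Erd\H{o}s \cite{Erd35}
and R.~A.~Rankin \cite{rankin}, which was combined with the Maynard--Tao
theorem in \cite{BFM}. We force the primes to be consecutive as in
\cite{BFM,BFT}.

\section{Beginning the argument}

From now on $d\in\{1,2,\ldots,9\}$, and $p$ denotes a prime. The first lemma
accounts for every way of raising a digit, leading zeros included.

\begin{lemma}\label{raise}
Let $A$ be the product of the $76$ primes in Table~\ref{primes} of the
appendix. There is an integer $B$ with $\gcd(A,B)=1$ such that
\[
\gcd(A,\,B+d\cdot 10^{j})>1
\qquad\text{for all } d\in\{1,\ldots,9\} \text{ and } j\ge 0.
\]
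\end{lemma}

We write \cl{a}{m} for the class of integers $j\equiv a\pmod m$, and
\cl{a,a'}{m} for two such classes, and so on. If $10^{m}\equiv 1\pmod p$ and
\begin{equation}\label{Bcond}
B\equiv -d\cdot 10^{a}\pmod p,
\end{equation}
then $p$ divides $B+d\cdot 10^{j}$ for all $j\ge 0$ in \cl{a}{m}. We then say
that $p$ \textit{covers} \cl{a}{m} for the digit $d$. One condition on $B$ can
serve more than one digit. For example, $10^{3}\equiv 1$ and
$6\cdot 10\equiv 8\cdot 10^{2}\equiv 23\pmod{37}$. So if
$B\equiv -23\pmod{37}$, then $37$ covers \cl{1}{3} for $d=6$ and \cl{2}{3} for
$d=8$.

\begin{proof}[Proof of Lemma~\ref{raise}]
Take $B\equiv -1\pmod 3$. Then $3$ covers every $j$ for $d=1,4,7$.

Next take $B\equiv -c\pmod p$ for each row of Table~\ref{shared}. In that row
$10^{m}\equiv 1\pmod p$, and an entry $a$ in the column of $d$ records that
$d\cdot 10^{a}\equiv c\pmod p$. Thus $p$ covers \cl{a}{m} for $d$.

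\begin{table}[H]
\centering
\caption{The shared primes}\label{shared}
\smallskip
\begin{tabular}{|c|c|c||c|c|c|c|c|c|}
\hline
$p$ & $m$ & $c$ & $d=2$ & $d=3$ & $d=5$ & $d=6$ & $d=8$ & $d=9$\\
\hline\hline
 7 &  6 &  1 & 4 &   &  1 & 3 &  0 &   \\
11 &  2 &  9 & 1 &   &    &   &    & 0 \\
13 &  6 &  2 & 0 &   &  4 & 2 &  1 &   \\
37 &  3 & 23 &   &   &    & 1 &  2 &   \\
\hline
17 & 16 &  3 &   & 0 &    & 6 & 13 &   \\
19 & 18 & 10 & 2 &   & 17 &   &  4 & 9 \\
31 & 15 &  1 &   &   &  5 &   & 12 & 2 \\
41 &  5 &  8 &   &   &  2 &   &  0 & 1 \\
73 &  8 &  7 &   & 3 &    &   &  1 &   \\
\hline
\end{tabular}
\end{table}

The first four rows leave only \cl{2}{6} for $d=2$, only \cl{0,5}{6} for
$d=6$, only \cl{3,4}{6} for $d=8$, and only the odd $j$ for $d=9$. For $d=5$,
the primes $7$ and $13$ together cover \cl{1}{3}. Hence, for each $d$, it
suffices to cover the classes in the second column of Table~\ref{cover}. (For
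$d=3$ and $d=5$ these classes comprise all the integers.) The third column
lists subclasses already covered by the indicated primes of
Table~\ref{shared}. The classes in the fourth column contain all that remains.

\begin{table}[H]
\centering\small
\caption{Completing the six coverings}\label{cover}
\smallskip
\begin{tabular}{|c|l|l|l|}
\hline
$d$ & class & already covered & new classes\\
\hline\hline
2 & \cl{2}{6} & \cl{2}{18} by 19 & \cl{8}{9}; \ \cl{14}{18}\\
\hline
3 & \cl{1}{2} & \cl{3}{8} by 73 & \cl{1}{4}; \ \cl{7}{8}\\
  & \cl{0}{4} & \cl{0}{16} by 17 & \cl{8}{16}; \ \cl{4,12,20,28}{32}\\
  & \cl{2}{4} &
  & \cl{2,6}{7}; \ \cl{10}{14}; \ \cl{14,18,22}{28}; \ \cl{26,54}{56}\\
\hline
5 & \cl{0}{5} & \cl{10}{15} by 7, 13; \ \cl{5}{15} by 31 & \cl{0}{15}\\
  & \cl{1}{5} & & \cl{1}{5}\\
  & \cl{2}{5} & \cl{2}{5} by 41 & \\
  & \cl{3}{5} & \cl{13}{15} by 7, 13; \ \cl{53}{90} by 19
  & \cl{3,18}{30}; \ \cl{23,38}{45}; \ \cl{8}{90}\\
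  & \cl{4}{5} & \cl{49}{75} by 7, 13
  & \cl{4,9,14}{25}; \ \cl{19,44}{50}; \ \cl{24,74}{75}\\
\hline
6 & \cl{0}{6} & \cl{6}{48} by 17 & \cl{0}{12}; \ \cl{18}{24}; \ \cl{30}{48}\\
  & \cl{5}{6} & & \cl{5,11,17}{21}; \ \cl{23,29,35}{42}; \ \cl{41,83}{84}\\
\hline
8 & \cl{4}{6} & \cl{4}{18} by 19
  & \cl{10,28}{27}; \ \cl{46}{54}; \ \cl{16}{36}; \ \cl{34,70}{72}\\
  & \cl{3}{12} & \cl{15}{60} by 41; \ \cl{27}{60} by 31 & \cl{3,39,51}{60}\\
  & \cl{9}{12} & \cl{9}{24} by 73; \ \cl{45}{48} by 17
  & \cl{21}{32}; \ \cl{69}{96}\\
\hline
9 & \cl{1}{10} & \cl{1}{10} by 41 & \\
  & \cl{3}{10} & & \cl{3}{10}\\
  & \cl{5}{10} & & \cl{5,15}{20}\\
  & \cl{7}{10} & \cl{17}{30} by 31; \ \cl{27}{90} by 19
  & \cl{7}{30}; \ \cl{57,87}{90}\\
  & \cl{9}{10} & & \cl{9,29}{40}; \ \cl{19}{50}; \ \cl{39,59,79,99}{100}\\
\hline
\end{tabular}
\end{table}

Each row is verified by splitting its class into subclasses, and the residues
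are written so as to display the splitting. For instance, \cl{3}{5} splits
into \cl{3,8,13}{15}. Then \cl{3}{15} splits into \cl{3,18}{30}, while
\cl{8}{15} splits into \cl{23,38}{45} and \cl{8,53}{90}. Sometimes a new class
is larger than the piece it has to contain. Thus \cl{2}{4} splits into
\cl{2,6,10,14,18,22}{28} and \cl{26,54}{56}, and the first three pieces lie in
\cl{2,6}{7} and \cl{10}{14}. The only other such pieces are \cl{8}{18},
\cl{5,11,17}{42}, \cl{10,28}{54}, \cl{21}{96} and \cl{19}{100}.

The fourth column contains $66$ classes. For each $m$, the number of them with
modulus $m$ equals the number of primes in row $m$ of Table~\ref{primes} that
we have not yet used, and these primes divide $10^{m}-1$. Give each new class
\cl{a}{m} its own prime $p$ from that row, and impose \eqref{Bcond} with the
digit $d$ to which the class belongs. Now every $j$ is covered for every $d$.

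We have imposed exactly one condition on $B$ modulo each prime dividing $A$,
so $B$ exists by the Chinese Remainder Theorem. The prescribed residues are
all nonzero. This is visible for $3$ and in Table~\ref{shared}, and the other
$66$ primes exceed $7$ and so do not divide $d\cdot 10^{a}$. Hence
$\gcd(A,B)=1$.
\end{proof}

\section{Completing the argument}

We first state the theorem that supplies the primes.

\begin{definition}
A finite set $\mathcal H$ of integers is admissible if, for every prime $p$,
some residue class modulo $p$ is disjoint from $\mathcal H$.
\end{definition}

\begin{theorem}[Banks, Freiberg and Maynard]\label{bfm}
For each positive integer $k$, there are an integer $K\ge 9$ and a real
$\varepsilon>0$ with the following property. Fix an admissible set
$\mathcal H$ of $K$ positive integers. For every sufficiently large $N$, there
is a number $Z$, equal to $1$ or to a prime $\gg\log\log N$, such that if
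\[
W=\prod_{\substack{p\le\varepsilon\log N\\ p\ne Z}}p
\]
and $b$ is any integer with $\gcd(b+h,W)=1$ for all $h\in\mathcal H$, then
there is an integer $n\in(N,2N]$ with $n\equiv b\pmod W$ for which at least
$k$ of the numbers $n+h$, $h\in\mathcal H$, are prime.
\end{theorem}

This is a special case of \cite[Theorem~4.3(i)]{BFM}, with $Z$ as in (4.7) and
(4.8) there. The two further hypotheses of that theorem are that
$\mathcal H\subseteq[0,N]$ and that no prime exceeding $\varepsilon\log N$
divides a difference of distinct elements of $\mathcal H$. Both hold when
$\mathcal H$ is fixed and $N$ is large.

Fix $k$. Take $K$ and $\varepsilon$ from Theorem~\ref{bfm}, and $A$ and $B$
from Lemma~\ref{raise}. Put $Q=K!\,A$, fix a prime $\ell\nmid Q$, and let
\[
\mathcal H=\{\ell Q,\ 2\ell Q,\ \ldots,\ K\ell Q\}.
\]
This set is admissible, since it has $K$ elements and every prime $p\le K$
divides all of them. For a large integer $t$, put
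\[
N=10^{t},\qquad y=\varepsilon\log N,\qquad L=\log y,
\]
and take $Z$ and $W$ from Theorem~\ref{bfm}. Implied constants may depend on
the quantities just fixed, but not on $t$. In particular, $t\ll y$. Since $Z$
is $1$ or a large prime, $A$ divides $W$. Let $\mathcal P$ be the set of
primes dividing $W/A$. It contains all but at most $77$ of the primes up to
$y$.

\subsection{Lowering a digit.}

We want $n+s$ to be composite for every $s$ in the sets
\begin{align*}
\mathcal S&=\{h-d\cdot 10^{j}: h\in\mathcal H,\ 1\le d\le 9,\ 0\le j<t\},\\
\mathcal S^{*}&=\{h-d\cdot 10^{t}: h\in\mathcal H,\ 1\le d\le 9\}
 \cup\big(\{0,1,\ldots,K\ell Q\}\setminus\mathcal H\big).
\end{align*}
Note that $|\mathcal S|\ll y$ and $|\mathcal S^{*}|\ll 1$. The exponent $t$ is
set apart because lowering the leading digit may produce a small number, for
which one known prime factor would not be enough.

\begin{lemma}\label{lower}
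If $t$ is sufficiently large, there are residue classes $r_{p}\pmod p$, one
for each $p\in\mathcal P$ and all disjoint from $\mathcal H$, such that every
element of $\mathcal S$ lies in at least one of them and every element of
$\mathcal S^{*}$ lies in at least two.
\end{lemma}

\begin{proof}
Call a residue class \textit{allowed} if it is disjoint from $\mathcal H$.
Every prime has an allowed class. For $p>7$, let $e(p)$ be the order of $10$
modulo $p$, and put $\nu(p)=\min\{p,\,9Ke(p)\}$.

We first measure the effect of a greedy choice. Let $T\ge 1$, and suppose that
$7<p\le y$ and $e(p)\ge T$. For fixed $h$ and $d$, two numbers
$h-d\cdot 10^{j}$ are congruent modulo $p$ exactly when their exponents are
congruent modulo $e(p)$. So $\mathcal S$ meets at most $\nu(p)$ classes modulo
$p$. Also, as $e(p)<y$, each class contains at most
$9K(t/e(p)+1)\ll y/T$ elements of $\mathcal S$. At most $K$ classes are not
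allowed, so these contain at most $E=Cy/T$ elements of $\mathcal S$ in all,
where $C$ is independent of $p$, $T$ and $t$. Thus, if $R$ elements of
$\mathcal S$ are still uncovered, some allowed class contains at least
$(R-E)/\nu(p)$ of them. Choosing it as $r_{p}$ leaves $R'$ elements, where
\[
R'-E\le\Big(1-\frac{1}{\nu(p)}\Big)(R-E).
\]
Doing this in turn for each member of a set $\mathcal Q$ of such primes
reduces the number of uncovered elements from $R$ to at most
\begin{equation}\label{greedy}
R\exp\Big(-\sum_{p\in\mathcal Q}\frac{1}{\nu(p)}\Big)+\frac{Cy}{T}.
\end{equation}

\smallskip\noindent\textit{Step 1: primes of small order.}
By A.~S.~Bang's theorem \cite{bang}, for each integer $m>6$ there is a prime
$p$ with $e(p)=m$. Choose one for each $m\in[L^{1/2},L/3]$. These primes are
distinct and less than $10^{L/3}<y/2$. Let $\mathcal Q$ consist of those that
lie in $\mathcal P$. With $\delta=1/(18K)$, we have
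\[
\sum_{p\in\mathcal Q}\frac{1}{\nu(p)}
\ge\sum_{L^{1/2}\le m\le L/3}\frac{1}{9Km}-O(1)\ge\delta\log L-O(1).
\]
By \eqref{greedy} with $T=L^{1/2}$, only $O(y/L^{\delta})$ elements of
$\mathcal S$ remain uncovered.

\smallskip\noindent\textit{Step 2: primes of large order.}
Now let $\mathcal Q$ consist of the $p\in\mathcal P$ with $7<p\le y/2$ and
$e(p)\ge L^{2}$. None of these was used in Step~1. The primes with
$e(p)<L^{2}$ divide $\prod_{1\le m<L^{2}}(10^{m}-1)<10^{L^{4}}$, so there are
fewer than $4L^{4}$ of them. The sum of their reciprocals is therefore at most
$4+\sum_{p\le L^{4}}1/p$. Mertens' estimate
$\sum_{p\le x}1/p=\log\log x+O(1)$ now gives
\[
\sum_{p\in\mathcal Q}\frac{1}{\nu(p)}\ge\sum_{p\in\mathcal Q}\frac{1}{p}
\ge\log L-\log\log L-O(1).
\]
By \eqref{greedy} with $T=L^{2}$, the number of elements of $\mathcal S$ that
remain uncovered is
\[
\ll\frac{y}{L^{\delta}}\cdot\frac{\log L}{L}+\frac{y}{L^{2}}
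=o\Big(\frac{y}{L}\Big).
\]

\smallskip\noindent\textit{Step 3: the survivors.}
Consider the $p\in\mathcal P$ with $p>y/2$ that are congruent to $1$ modulo
$Q$ and are quadratic nonresidues modulo $\ell$. By the prime number theorem
for progressions to the fixed modulus $\ell Q$, there are $\gg y/L$ of them.
We claim that, modulo such a $p$, the class of every element of
$\mathcal S\cup\mathcal S^{*}$ is allowed.

For the elements of $\{0,1,\ldots,K\ell Q\}\setminus\mathcal H$, this holds
because $p>K\ell Q$. For the others, note that $8\mid Q$. By quadratic
reciprocity, $-1$ and all primes dividing $Q$ are quadratic residues modulo
$p$, while $\ell$ is a nonresidue. Every prime up to $K$ divides $Q$, and
$K\ge 9$. Hence $d\cdot 10^{j}$ is a nonzero square modulo $p$, whereas a
difference $h-h'=(i-i')\ell Q$ of elements of $\mathcal H$ is zero or a
nonresidue. Therefore $h-d\cdot 10^{j}\not\equiv h'\pmod p$, as claimed.

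For large $t$, there are enough of these primes to give two to each $s$ that
is in $\mathcal S^{*}$ or is an uncovered element of $\mathcal S$, with no
prime given twice. Put $r_{p}=s$ for both primes given to $s$. Finally, choose
any allowed class for each $p\in\mathcal P$ not yet used.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}

Take $t$ large, and choose $b$ by the Chinese Remainder Theorem so that
\[
b\equiv B\pmod A\qquad\text{and}\qquad
b\equiv -r_{p}\pmod p\quad\text{for all } p\in\mathcal P.
\]
For $h\in\mathcal H$, we have $b+h\equiv B\pmod A$, and
$b+h\equiv h-r_{p}\not\equiv 0\pmod p$ for $p\in\mathcal P$. So
$\gcd(b+h,W)=1$. By Theorem~\ref{bfm}, there is an $n\in(N,2N]$ with
$n\equiv b\pmod W$ such that at least $k$ of the numbers $n+h$ are prime. By
Lemma~\ref{lower}, $n+s$ is divisible by a prime $p\le y$ when
$s\in\mathcal S$, and by two distinct primes when $s\in\mathcal S^{*}$.

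In particular, every prime in $[n,\,n+K\ell Q]$ has the form $n+h$ with
$h\in\mathcal H$, so the primes we have found are consecutive. Let $P=n+h$ be
one of them, and change its digit in the $10^{j}$ place.

If the digit is raised by $d$, the result $P+d\cdot 10^{j}$ exceeds $A$. Since
$P\equiv B\pmod A$, it shares a prime factor with $A$ by Lemma~\ref{raise}.
Hence it is composite.

If the digit is lowered by $d$, then it was not zero, and so $j\le t$ because
$P<3\cdot 10^{t}$. The result is $P-d\cdot 10^{j}=n+s$, where
$s=h-d\cdot 10^{j}$. If $j<t$, then $s\in\mathcal S$, so $n+s$ has a prime
factor at most $y$, while
\[
n+s>10^{t}-9\cdot 10^{t-1}=N/10>y.
\]
If $j=t$, then $s\in\mathcal S^{*}$, so $n+s$ is divisible by two distinct
primes, and it is positive because the prime $P$ cannot equal $d\cdot 10^{t}$.
In both cases $n+s$ is composite.

Thus each of our consecutive primes is widely digitally delicate. \qed

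\vskip 20pt
\centerline{\textbf{\large Appendix}}
\vskip 10pt\noindent
Row $m$ of Table~\ref{primes} lists primes modulo which $10$ has order $m$.
All of them can be found in the factor tables \cite{brill}. We use only that
they are distinct primes and that those in row $m$ divide $10^{m}-1$. Bold
type marks $3$ and the nine primes of Table~\ref{shared}.

The divisibility can be confirmed by multiplication. The product of row $m$ is
the cyclotomic value $\Phi_{m}(10)$, except that it is $\Phi_{m}(10)/3$ for
$m=1,3,9,27$, it is $\Phi_{m}(10)/7$ for $m=42$, and it is a proper divisor of
$\Phi_{m}(10)$ for $m=54,72,75,96$.

\begin{table}[H]
\centering\small
\caption{The $76$ primes dividing $A$}\label{primes}
\smallskip
\begin{tabular}{|r|l||r|l|}
\hline
$m$ & primes & $m$ & primes\\
\hline\hline
 1 & \textbf{3}                 & 27 & 757, 440334654777631\\
 2 & \textbf{11}                & 28 & 29, 281, 121499449\\
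 3 & \textbf{37}                & 30 & 211, 241, 2161\\
 4 & 101                        & 32 & 353, 449, 641, 1409, 69857\\
 5 & \textbf{41}, 271           & 36 & 999999000001\\
 6 & \textbf{7}, \textbf{13}    & 40 & 1676321, 5964848081\\
 7 & 239, 4649                  & 42 & 127, 2689, 459691\\
 8 & \textbf{73}, 137           & 45 & 238681, 4185502830133110721\\
 9 & 333667                     & 48 & 9999999900000001\\
10 & 9091                       & 50 & 251, 5051, 78875943472201\\
12 & 9901                       & 54 & 70541929\\
14 & 909091                     & 56 & 7841, 127522001020150503761\\
15 & \textbf{31}, 2906161       & 60 & 61, 4188901, 39526741\\
16 & \textbf{17}, 5882353       & 72 & 3169, 98641\\
18 & \textbf{19}, 52579         & 75 & 151, 4201\\
20 & 3541, 27961                & 84 & 226549, 4458192223320340849\\
21 & 43, 1933, 10838689         & 90 & 29611, 3762091, 8985695684401\\
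24 & 99990001                   & 96 & 97\\
25 & 21401, 25601, 182521213001 & 100
   & 60101, 7019801, 14103673319201, 1680588011350901\\
\hline
\end{tabular}
\end{table}

\end{document}
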